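# Modular symbols modulo $m$ along continued fractions with a fixed denominator

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove an equidistribution theorem modulo $m$ for modular symbols, and for their higher-order analogues, that holds for every large denominator. The distribution of modular symbols is one of the problems for which higher-order forms were introduced. These forms, classified by Diamantis and Sim [DS], appear when twisted automorphic forms are differentiated at the trivial character. They control moments and lead to the Gaussian law ([PR]). The distribution modulo $m$ is controlled instead by characters of finite order, whose kernels are usually noncongruence groups.

Mazur and Rubin asked for both distributions at the fractions $a/q$ with $q$ fixed ([MR], [LS]). Their Gaussian conjecture was recently proved by Kim and Lee [KL]. Their residual conjecture is known on average over $q$ ([LS], [CN]) and in some Eisenstein cases ([CN]). For $q=p^n$, He and Yan [HY] restated it as equidistribution of cusps in the fibres of an abelian cover, and proved that every admissible residue occurs.

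Our main result, Theorem 4.2, concerns any finite nilpotent cover of a congruence modular curve. Normalize the cusp $\infty$ to have width 1. As $q\to\infty$, with no exceptional set, the points $a/q+iy$ with $(a,q)=1$ equidistribute on the cover, uniformly for
$$q^{-2+\varepsilon}\le y\le q^{-\varepsilon}.$$
The exponent 2 is best possible, because all the points escape to the cusps when $y=o(q^{-2})$. It follows that if the continued fraction of $a/q$ is stopped at any scale $C$ with $q^\varepsilon\le C\le q^{1-\varepsilon}$, then the modular symbol of the resulting convergent is equidistributed modulo $m$. The same is true of noncommutative symbols of every order (Corollary 4.3).

For congruence groups, statements of this kind follow from Hecke theory and the symmetry $y\leftrightarrow 1/(q^2y)$; see [MS], [ELS], [BSY]. On a noncongruence cover that symmetry introduces the unknown modular symbol itself. A bound $n^{\beta}$ for Fourier coefficients gives the range $C\le q^{1/(1+2\beta)-\varepsilon}$, so the general exponent $\beta=1/3$ of [BR] reaches $q^{3/5-\varepsilon}$. Our range is the one that a Ramanujan bound on the cover would give.

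The conjecture of Mazur and Rubin is the endpoint $C=q$. **We do not prove that case.** The argument uses a geodesic segment of length at most $2\log(q/C)$, and this segment disappears at the endpoint.

Section 2 contains the basic estimates. In Sections 3.1 and 3.2 we show that arbitrarily many Hecke translates of a nilpotent cover, taken together, have a uniform spectral gap. The basic theorem is proved in Section 3.3. A bias at $q$ would be shared by all these translates, and a Markov chain on the numerators would transfer it to a long, nearly uniform random path, which the gap forbids. Section 4 gives the consequences.

Playing a collision bound against a large deviation estimate is Linnik's method ([EMV]), and Lemma 2.2(ii) is a form of his basic lemma (cf. [ELMV], [DaS]). Lemma 3.1 is a form of Ihara's lemma, which has a related role in [CDT] and [HY]. Its proof borrows from [BMS].

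## 2. Definitions and basic estimates

Let $\mathfrak H$ be the upper half-plane, $d$ its distance and $\mathfrak F$ the standard fundamental domain of $SL_2(\mathbb Z)$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and let $\bar n(x)$ be its transpose.

A *congruence character* is a character trivial on some $\Gamma(M)$. A congruence group has only finitely many, since open subgroups of $SL_2(\hat{\mathbb Z})$ have finite abelianization. For a function $u$ on a congruence surface, with its probability measure, Selberg's theorem [S] gives
$$\Big\|u-\int u\Big\|^2\le \tfrac{16}{3}\|\nabla u\|^2. \tag{2.1}$$

By a *representation* we mean a finite-dimensional unitary representation $\sigma$, with finite image, of a congruence group. A *section* of $\sigma$ is a locally Lipschitz vector-valued function $s$ on $\mathfrak H$ such that $s(\gamma z)=\sigma(\gamma)s(z)$ for all $\gamma$ in some congruence subgroup. We require $\|s\|$ and $\|\nabla s\|$, taken for the probability measure on the quotient, to be finite. Set
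$$\lambda(\sigma)=\min\Big(1,\ \inf_{s\ne0}\|\nabla s\|^2/\|s\|^2\Big).$$
Thus $\lambda(\sigma)$ bounds the twisted Laplacian from below on all congruence covers at once.

For $h\in GL_2^+(\mathbb Q)$ put $(\sigma|h)(\gamma)=\sigma(h\gamma h^{-1})$. The substitution $s(z)\mapsto s(hz)$ shows that $\lambda(\sigma|h)=\lambda(\sigma)$. Also $\lambda(\bar\sigma)=\lambda(\sigma)$, and $\lambda$ of a direct sum is the minimum over the summands.

**Lemma 2.1.** *There is an absolute constant $C_0\ge1$ such that:*

*(i) $\lambda(\sigma_1\otimes\sigma_2)\le C_0\max(\lambda(\sigma_1),\lambda(\sigma_2))$.*

*(ii) If $\dim\sigma\ge2$ and $\sigma^0$ is the representation on endomorphisms of trace zero, then $\lambda(\sigma^0)\le C_0\lambda(\sigma)$.*

*(iii) If $\psi$ is a noncongruence character of finite order, then $\lambda(\psi)>0$.*

**Proof.** (i) Let $s_1,s_2$ be sections of norm 1 with $\|\nabla s_j\|\le\eta$. We may assume that $\eta$ is small. Applying (2.1) to $|s_j|$ gives $\||s_j|-1\|\ll\eta$. The section
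$$s=s_1\otimes s_2/\max(|s_1|,|s_2|)$$
is a Lipschitz function of $(s_1,s_2)$ with an absolute constant, and $|s|=\min(|s_1|,|s_2|)$. Hence
$$\||s|-1\|\ll\eta,\qquad\|\nabla s\|\ll\eta. \tag{2.2}$$

(ii) The traceless part of $s\otimes\bar s/|s|$ has length at least $|s|/\sqrt2$ and gradient $O(|\nabla s|)$.

(iii) Let $\psi$ be defined on $\Gamma$. Let $s$ be a section on $\Gamma(M)\subset\Gamma$ with $\|s\|=1$ and $\|\nabla s\|\le\eta$. The group $\Gamma/\Gamma(M)$ acts unitarily on such sections by $s^g(z)=\psi(g)^{-1}s(gz)$.

Apply the construction in (i) to $s^g$ and $\bar s$. The result is a function on $\Gamma(M)\backslash\mathfrak H$ within $O(\eta)$ of $s^g\bar s$ in $L^1$. By (2.1) and (2.2), $|\langle s^g,s\rangle|\ge1-O(\eta)$.

The average over $g$ of the projections onto the lines $\mathbb Cs^g$ is positive, has trace 1 and commutes with the action. For small $\eta$ it therefore has a simple eigenvalue greater than $1/2$. A unit eigenvector $s'$ satisfies $\|\nabla s'\|\le2\eta$, and transforms under $\Gamma$ by $\psi\theta$ for a congruence character $\theta$. Since $\psi\theta\neq1$, it has mean zero on $\ker(\psi\theta)\backslash\mathfrak H$. There are finitely many such surfaces and each has a spectral gap, so $\eta$ is bounded below. $\square$

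**Lemma 2.2.** *Let $q\ge2$.*

*(i) Let $1/q\le t\le1$ and $Y>1$. At most $2q/Y$ reduced fractions $x=a/q\in[0,1)$ satisfy $\operatorname{Im}\gamma(x+it)>Y$ for some $\gamma\in SL_2(\mathbb Z)$.*

*(ii) Let $q^{-2}\le y<y_1\le\min(1,qy)$ and $K^2=2\cosh D<y_1/y$. The number of pairs $x,x'\in q^{-1}\mathbb Z\cap[0,1)$ for which some $\gamma\in SL_2(\mathbb Z)$ satisfies*
$$d(\gamma(x'+it),x+it)\le D\quad\text{for both } t=y \text{ and } t=y_1$$
*is $\ll K^2q^{2+o(1)}y/y_1$.*

**Proof.** (i) The lower left entry $c$ of $\pm\gamma$ satisfies $1\le c<(tY)^{-1/2}<q$. The distance from $cx$ to $\mathbb Z$ is then positive and less than $(t/Y)^{1/2}$. For each $c$ this leaves at most $2q(t/Y)^{1/2}$ numerators.

(ii) Write $X=n(-x)\gamma n(x')=\left(\begin{smallmatrix}n_1/q&b/q^2\\c&n_2/q\end{smallmatrix}\right)$. Here $n_1,n_2,b,c$ are integers and
$$n_1n_2=q^2+bc.$$
The identity
$$2\cosh d(X(it),it)=(n_1^2+n_2^2)q^{-2}+b^2q^{-4}t^{-2}+c^2t^2$$
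gives $|b|\le Kq^2y$ and $|c|\le K/y_1$.

If $c=0$, then $x-x'$ is within $Ky$ of an integer. This gives at most $q(1+2Kqy)$ pairs, which is acceptable.

Let $c\ne0$. Since $|bc|<q^2$, each $(b,c)$ allows $q^{o(1)}$ matrices $X$. Given $X$, the congruence $cx\equiv-n_1/q \pmod 1$ leaves at most $\gcd(c,q)$ values of $x$, and $X$ and $x$ determine $x'$. Now sum over $b$ and $c$, using $\sum_{c\le L}\gcd(c,q)\le L\tau(q)$. $\square$

## 3. Equidistribution in the fibres

### 3.1. Preliminaries

Let $\mathcal X$ be the group of finite-order characters of congruence groups, two characters being identified if they agree on a congruence subgroup. We write $\mathcal X$ additively. Its nonzero elements are the classes of noncongruence characters.

The group $GL_2^+(\mathbb Q)$ acts on $\mathcal X$, and the class of a character of $\Gamma(N)$ is fixed by $\Gamma(N)$. By strong approximation, the action of $SL_2(\mathbb Q)$ extends to an action of $SL_2(\mathbb A_f)$ with open stabilizers. This action preserves $\lambda$ and satisfies
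$$\psi|h|g=\psi|(hgh^{-1})|h\qquad(h\in GL_2^+(\mathbb Q),\ g\in SL_2(\mathbb A_f)). \tag{3.1}$$

**Lemma 3.1.** *Let $B$ be a finite set of nonzero elements of $\mathcal X$. For infinitely many primes $p$, no element of $B$ is fixed by $SL_2(\mathbb Q_p)$.*

**Proof.** Choose $N\ge3$ and $m$ so that each $\psi\in B$ is a character of $\Gamma(N)$ of order dividing $m$, trivial on $n(N)$ and $\bar n(N)$. Choose a multiple $N_1$ of $N$ such that all congruence characters of $\Gamma(N)$ are trivial on $\Gamma(N_1)$. Let $P_\psi$ be the set of primes $p\equiv1\pmod{N_1}$, $p\nmid m$, for which $SL_2(\mathbb Q_p)$ fixes $\psi$. It suffices to show that $P_\psi$ has density zero.

Let $p\in P_\psi$ and $t=\operatorname{diag}(p,p^{-1})$. Away from $p$, the matrix $t$ lies in the closure of $\Gamma(N)$, so $\psi|t=\psi$ in $\mathcal X$. Hence $\theta(\gamma)=\psi(t\gamma t^{-1})/\psi(\gamma)$ is a congruence character of $\Gamma(N)\cap\Gamma_0(p^2)$, and $\theta^m=1$.

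The component of $\theta$ at $p$ depends only on the lower right entry modulo $p$, because $p\nmid m$. Its component away from $p$ depends only on $\gamma \bmod N_1$. Conjugation by $t$ changes neither of these. Thus, on $\Gamma(N)\cap\Gamma_0(p^{2m})$,
$$\psi(t^m\gamma t^{-m})=\psi(\gamma)\theta(\gamma)^m=\psi(\gamma).$$

The value $\psi(\gamma)$ depends only on the bottom row $(c,d)$ of $\gamma\in\Gamma(N)$. Denote it by $[c,d]$. We have
$$[c+Nd,d]=[c,d+Nc]=[c,d],\qquad[p^{2m}c,d]=[c,d]\quad(p\in P_\psi,\ p\nmid d).$$

Suppose that $P_\psi$ has upper density greater than $1/b$ among the primes, for an integer $b$. Put $K=m\,b!$ and take $\gamma\in\Gamma(4KN^2)$. If $c=0$, then $\psi(\gamma)=1$. Otherwise choose a prime $\ell\equiv-d\pmod{Nc}$. Then $\ell\equiv-1\pmod{4KN^2}$, so $(\ell-1)/2$ is coprime to $2K$.

The subgroup of $(\mathbb Z/\ell)^\times$ generated by $P_\psi\setminus\{\ell\}$ has index less than $b$, and so contains the squares. The map $x\mapsto x^{2m}$ permutes the squares, and $-1$ is not a square. There is therefore a product $w$ of numbers $p^{2m}$, with $p\in P_\psi\setminus\{\ell\}$, such that $wc\equiv\pm N\pmod{N\ell}$. Then
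$$[c,d]=[c,-\ell]=[wc,-\ell]=[\pm N,-\ell]=[\pm N,1]=1.$$
So $\psi$ is a congruence character, a contradiction. $\square$

### 3.2. A family of covers

For the rest of Section 3, let $\Lambda$ be a subgroup of finite index in $SL_2(\mathbb Z)$, and let $\Gamma\supset\Gamma(N)$ be the smallest congruence group containing it. Assume that $\Lambda$ is normal in $\Gamma$ and that $Q=\Gamma/\Lambda$ is nilpotent. Write $\pi:\Gamma\to Q$ for the projection. The set $B_0$ of nontrivial characters of $Q$ consists of nonzero elements of $\mathcal X$.

Put $K_p=SL_2(\mathbb Z_p)$ and $D_p=K_p\operatorname{diag}(p,p^{-1})K_p$. Any element of $D_p$ generates $SL_2(\mathbb Q_p)$ together with $K_p$. Two applications of Lemma 3.1 therefore give distinct primes $p_1,p_2\nmid N$ such that neither of the finite sets
$$B_1=\{\psi|(g-1):\psi\in B_0,\ g\in D_{p_1}\},\qquad B_2=\{\psi|(g-1):\psi\in B_1,\ g\in D_{p_2}\}$$
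contains $0$. We fix these primes.

For $h\in GL_2(\mathbb Q_p)$ with elementary divisors $p^a,p^b$, put $d_p(h)=|a-b|$. Let $K_p(p^j)$ be the principal congruence subgroup of $K_p$. Then:

(a) if $d_p(h)\le j$, then $hK_p(p^j)h^{-1}\subset K_p$;

(b) if $d_p(h)=j\ge1$, then $hgh^{-1}\in D_p$ for some $g\in K_p(p^{j-1})$.

Both reduce to diagonal $h$. In (b), with $h=\operatorname{diag}(p^j,1)$, take $g=\bar n(p^{j-1})$.

Consider matrices $h_\nu\in GL_2^+(\mathbb Q)$ indexed by $\nu=(i_1,i_2)\in\{1,\dots,E\}^2$. We call the family *admissible of level $M\ge3$* if:

1. for $l=1,2$, the number $d_{p_l}(h_\nu)$ is a positive, strictly increasing function of $i_l$ alone;
2. $h_\nu\Gamma(M)h_\nu^{-1}\subset\Gamma(N)$ for all $\nu$.

Put $J=E^2$ and define $\Pi:\Gamma(M)\to Q^J$ by $\Pi(\gamma)=(\pi(h_\nu\gamma h_\nu^{-1}))_\nu$.

**Theorem 3.2.** *There is $\lambda_0=\lambda_0(\Lambda)>0$ such that $\lambda(\sigma\circ\Pi)\ge\lambda_0$ for every admissible family and every unitary representation $\sigma$ of $Q^J$ without nonzero invariant vectors.*

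**Proof.** We may assume that $\sigma$ is irreducible. Suppose first that it is a character. In $\mathcal X$ we have
$$\xi:=\sigma\circ\Pi=\sum_{\nu\in S}\psi_\nu|h_\nu,\qquad\psi_\nu\in B_0,\quad S\neq\emptyset.$$
Let $\nu$ be maximal in $S$ for the product order, and put $j_l=d_{p_l}(h_\nu)$. Choose $g_l\in K_{p_l}(p_l^{j_l-1})$ for $h_\nu$ as in (b).

Every other $\nu'\in S$ is smaller than $\nu$ in some coordinate $l$. By (a) and (3.1), $g_l$ then fixes $\psi_{\nu'}|h_{\nu'}$. Since $g_1$ and $g_2$ commute,
$$\xi|(g_1-1)(g_2-1)=\psi_\nu|h_\nu|(g_1-1)(g_2-1)\in B_2|h_\nu.$$
Applying Lemma 2.1(i) twice, and then (iii), we obtain
$$\lambda(\xi)\ge C_0^{-2}\min_{\psi\in B_2}\lambda(\psi)=:\lambda_1>0.$$

Let $Q^J=G_1\supset G_2\supset\cdots$ be the lower central series. We show by induction that $\lambda(\sigma\circ\Pi)\ge C_0^{1-j}\lambda_1$ whenever $\sigma$ is nontrivial, irreducible and trivial on $G_{j+1}$. Characters have been treated, so let $\dim\sigma\ge2$, and hence $j\ge2$. By Schur's lemma, $G_j$ acts by scalars and $\sigma^0$ has no invariant vectors. All constituents of $\sigma^0$ are therefore nontrivial, and they are trivial on $G_j$. Lemma 2.1(ii) completes the induction.

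The nilpotency class of $Q^J$ is that of $Q$, so the bound is independent of $J$. $\square$

Fix a unitary representation $\rho$ of $Q$ without invariant vectors, and put $\rho_\nu(\gamma)=\rho(\pi(h_\nu\gamma h_\nu^{-1}))$. For $R\ge3$ let
$$\mathcal B_R=\{g\in SL_2(\mathbb Z):d(gi,i)\le R-2\}.$$

**Proposition 3.3.** *There is $c_0=c_0(\Lambda)>0$ with the following property. Let $s,s'\in SL_2(\mathbb Z)$, let $\alpha_\nu,\beta_\nu$ be unit vectors, and let $\delta>0$, $k\ge1$ and $1\le r\le J$. The number of $(g_1,\dots,g_{2k})\in\mathcal B_R^{2k}$ such that*
$$\gamma=s\,g_1g_2^{-1}\cdots g_{2k-1}g_{2k}^{-1}\,s'^{-1}\in\Gamma(M),\qquad\Big|\frac1J\sum_\nu\langle\rho_\nu(\gamma)\alpha_\nu,\beta_\nu\rangle\Big|\ge\delta,$$
*is*
$$\ll_{\Lambda,k}\ e^{(2k+1)R}\,\delta^{-2r}\Big(e^{-c_0(2k-2)R}+(er/J)^r\Big).$$

**Proof.** Let $A$ be the operator that averages over balls of radius $R$, and let $K_j(z,w)$ be the kernel of $A^j$ on $\mathfrak H$.

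A tuple with product $\gamma$ gives a chain of orbit points from $si$ to $\gamma s'i$ with steps at most $R-2$. Each intermediate point may be moved within a unit ball without making a step longer than $R$, and these balls have bounded overlap. So the number of tuples with product $\gamma$ is $\ll_k e^{2kR}K_{2k}(si,\gamma s'i)$. It remains to bound
$$\sum_{\gamma\in\Gamma(M)}K_{2k}(si,\gamma s'i)\,\Big|\frac1J\sum_\nu\langle\rho_\nu(\gamma)\alpha_\nu,\beta_\nu\rangle\Big|^{2r}. \tag{3.2}$$

Expand the power. Then (3.2) is the average over $(\nu_1,\dots,\nu_{2r})$ of
$$\sum_\gamma K_{2k}(si,\gamma s'i)\langle\sigma(\gamma)\alpha,\beta\rangle=\langle A^{2k-2}P_{s'i,\alpha},P_{si,\beta}\rangle. \tag{3.3}$$
Here $\sigma=\rho_{\nu_1}\otimes\cdots\otimes\rho_{\nu_r}\otimes\bar\rho_{\nu_{r+1}}\otimes\cdots\otimes\bar\rho_{\nu_{2r}}$, and $\alpha,\beta$ are unit vectors. The Poincaré series is $P_{w,\alpha}(z)=\sum_\gamma K_1(z,\gamma w)\sigma(\gamma)\alpha$, and the inner product on the right uses hyperbolic area.

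For $w\in SL_2(\mathbb Z)i$, unfolding gives $\|P_{w,\alpha}\|^2\ll e^R$, since $K_2\ll e^{-R}$ and $O(e^{2R})$ terms occur. As $\|A\|\le1$, (3.3) is always $O(e^R)$.

If some index occurs exactly once in the tuple, then $\sigma$ has no vectors invariant under $Q^J$. By Theorem 3.2, the twisted Laplacian is then at least $\lambda_0$. The operator $A$ is a function of the Laplacian, and the standard bound for spherical functions gives $\|A\|\ll e^{-c_0R}$, with $c_0$ depending only on $\lambda_0$.

The remaining tuples contain at most $r$ distinct indices. Their proportion is at most $\binom Jr r^{2r}J^{-2r}\le(er/J)^r$. $\square$

### 3.3. The basic theorem

For a function $\Phi$ on $\Lambda\backslash\mathfrak H$, put $\Phi^\flat(z)=|Q|^{-1}\sum_{g\in Q}\Phi(gz)$.

**Theorem 3.4.** *Suppose that $n(1)\in\Lambda$. There is $c=c(\Lambda)>0$ such that, for $0<\varepsilon\le1/2$, every bounded Lipschitz $\Phi$, every $q\ge3$ and $q^{-2+\varepsilon}\le y\le q^{-\varepsilon}$,*
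$$\frac1{\varphi(q)}\sum_{a\in(\mathbb Z/q)^\times}(\Phi-\Phi^\flat)\Big(\frac aq+iy\Big)\ll_{\Lambda,\Phi,\varepsilon}(\log q)^{-c\varepsilon}.$$

**Proof.** The vector $W(z)=(\Phi(gz)-\Phi^\flat(z))_{g\in Q}$ satisfies $W(\gamma z)=\rho(\pi(\gamma))W(z)$, where $\rho$ has no invariant vectors. Also $W(z+1)=W(z)$. After rescaling, $W$ is bounded by 1 and is 1-Lipschitz.

Put $k=\lceil6/(c_0\varepsilon)\rceil+1$ and $H=q^\eta$, where $\eta\le\varepsilon/100$ will be chosen small in terms of $k$. We assume that $q$ is large. Exponents written as $O(1)$ are absolute.

*Step 1: symmetries of the fractions.* Let $E$ be the largest integer with $(p_1p_2)^{3E}\le H$, and put $M=N(p_1p_2)^{3E}$. Then $J\asymp_{\Lambda,\eta}(\log q)^2$.

Let $p_l^{e_l}\,\|\,q$. Call $l\in\{1,2\}$ *small* if $e_l\le E$, and *large* otherwise. Write $q=q_0q'$ with $q_0=\prod_{l\text{ small}}p_l^{e_l}$. The reduced fractions of denominator $q$ split modulo 1 into sets
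$$\Omega=\{\beta+a'/q':(a',q')=1\},$$
where $\beta$ is reduced with denominator $q_0$. Each has $|\Omega|\ge q/H^2$. We regard $\Omega$ as a subset of $[0,1)$ with the uniform measure. It suffices to bound
$$\mu=\mathbb E_{x\in\Omega}W(x+iy).$$

For $\nu=(i_1,i_2)$ define
$$h_\nu z=a_\nu(z-\beta)+\beta+\sum_{l\text{ large}}p_l^{-i_l},\qquad a_\nu=\prod_{l\text{ small}}p_l^{i_l}\le H.$$
Then $d_{p_l}(h_\nu)$ equals $i_l+2e_l$ for small $l$ and $2i_l$ for large $l$. At every other prime $p$ we have $h_\nu\in GL_2(\mathbb Z_p)$. So the family is admissible of level $M$. Each $h_\nu$ permutes $\Omega$ modulo 1, and hence
$$\mu=\mathbb E_{x\in\Omega}W\big(h_\nu(x+iy/a_\nu)\big)\quad\text{for every }\nu. \tag{3.4}$$

*Step 2: cutting the geodesic above $x$ into three pieces.* Put $y_2=\max(y,1/q)$ and $y_1=q^\varepsilon y_2$. The hypotheses on $y$ give
$$y_1\le1,\qquad q^\varepsilon\le y_1/y\le q. \tag{3.5}$$
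For $j=1,2$ choose $\gamma_j=\gamma_j(x)\in SL_2(\mathbb Z)$ with $\gamma_j^{-1}(x+iy_j)\in\mathfrak F$. Partition $\mathfrak H$ into cells of diameter at most $1/H$, so that a ball of radius $L\ge1$ meets $O(H^2e^L)$ cells.

The first piece is recorded by $u(x)=\gamma_1$, and the middle piece by $g(x)=\gamma_1^{-1}\gamma_2$. The last piece is recorded by $v(x)$, which consists of $\gamma_2\bmod M$ and the cells containing $\gamma_2^{-1}(x+iy_2)$ and $\gamma_2^{-1}(x+iy/H)$. By convexity of the distance, $v(x)=v(x')$ implies
$$d\big(\gamma_2(x)^{-1}(x+it),\ \gamma_2(x')^{-1}(x'+it)\big)\le1/H\qquad(y/H\le t\le y_2). \tag{3.6}$$

Call $x$ *low* if $\operatorname{Im}\gamma_j^{-1}(x+iy_j)\le H^3$ for $j=1,2$. By Lemma 2.2(i), this fails with probability at most $4/H$. For low $x$, both points lie within $4\log H$ of $i$. Hence $g(x)\in\mathcal B_R$, where
$$R=\varepsilon\log q+8\log H+2\le\log q.$$

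*Step 3: the middle piece cannot be predicted from either side.* Let $f$ be $u$ or $v$. Let $U_f$ be the number of values of $f$ at low points, and $P_f$ the number of pairs of low points with the same value of $(f,g)$.

For low $x$, the point $\gamma_ji$ lies within $4\log H$ of $x+iy_j$. Also $(u,g)$ determines $\gamma_2$, and $qy_2\ge1$. Therefore
$$U_u\le H^{O(1)}/y_1,\qquad P_u\le H^{O(1)}q^2y_2.$$

Counting cells gives $U_v\le H^{O(1)}y_2/y$. Suppose that low points $x,x'$ have the same $(v,g)$. Then
$$\gamma_1(x)\gamma_1(x')^{-1}=\gamma_2(x)\gamma_2(x')^{-1}.$$
This matrix satisfies the condition of Lemma 2.2(ii) with $D=8\log H$. At height $y_1$ this holds because the points are low, and at height $y$ it holds by (3.6). In view of (3.5), the lemma gives $P_v\le H^{O(1)}q^2y/y_1$. So in both cases
$$U_fP_f\le H^{O(1)}q^{2-\varepsilon}.$$

Call a low point $x$ *good* if, for both choices of $f$:

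- at most $HP_f/|\Omega|$ low points share its value of $(f,g)$;
- at least $|\Omega|/(HU_f)$ points of $\Omega$ share its value of $f$.

Each of these conditions excludes at most $|\Omega|/H$ points. Thus $x$ is good with probability $1-O(1/H)$. For all values $f_0$ and $g_0$,
$$\mathbb P\big(x\text{ good},\ g(x)=g_0\ \big|\ f(x)=f_0\big)\le H^2U_fP_f|\Omega|^{-2}\le H^{O(1)}e^{-R}. \tag{3.7}$$

*Step 4: a Markov chain.* Write each $\gamma\in SL_2(\mathbb Z)$ as $\tilde\gamma[\gamma]$, with $\tilde\gamma\in\Gamma(M)$ and $[\gamma]$ in a fixed set of coset representatives. Put
$$\kappa(x)=\tilde\gamma_1^{-1}\tilde\gamma_2=[\gamma_1]\,g(x)\,[\gamma_2]^{-1}.$$
By (3.6), there is a function $G_\nu$ of $v$ with $|G_\nu|\le1$ and
$$\big|W(h_\nu(x+iy/a_\nu))-\rho_\nu(\tilde\gamma_2)G_\nu(v(x))\big|\le1/H.$$

Put $\delta=(\log q)^{-1/4}$ and suppose, for a contradiction, that $|\mu|\ge3\delta^{1/(2k)}$. Define the unit vectors $F_\nu(u)=\rho_\nu(\tilde u)^{-1}\mu/|\mu|$. Define an operator from functions of $v$ to functions of $u$ by
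$$(T_\nu G)(u)=\mathbb E\big[\rho_\nu(\kappa(x))G(v(x))\ \big|\ u(x)=u\big].$$
By (3.4), $|\langle T_\nu G_\nu,F_\nu\rangle|\ge|\mu|-1/H$ in $L^2(\Omega)$. The spectral theorem and Jensen's inequality then give
$$\langle(T_\nu T_\nu^*)^kF_\nu,F_\nu\rangle\ge\|T_\nu^*F_\nu\|^{2k}\ge2\delta. \tag{3.8}$$

Choose $x_1$ uniformly in $\Omega$. Given $x_j$, choose $x_{j+1}$ uniformly among the points with the same $v$ if $j$ is odd, and with the same $u$ if $j$ is even. Each $x_j$ is uniform on $\Omega$, and the chain does not depend on $\nu$.

Put $u=u(x_1)$, $u'=u(x_{2k})$ and $g_j=g(x_j)$. The intermediate coset representatives cancel in the product
$$\gamma:=\kappa(x_1)\kappa(x_2)^{-1}\cdots\kappa(x_{2k-1})\kappa(x_{2k})^{-1}=[u]\,g_1g_2^{-1}\cdots g_{2k-1}g_{2k}^{-1}\,[u']^{-1}.$$
The left side of (3.8), averaged over $\nu$, is the expectation of
$$Z=\frac1J\sum_\nu\langle\rho_\nu(\gamma)F_\nu(u'),F_\nu(u)\rangle.$$
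Since $|Z|\le1$, we obtain
$$\mathbb P(|Z|\ge\delta)\ge\delta. \tag{3.9}$$

*Step 5: the contradiction.* Take $r=\lceil12\log q/\log\log q\rceil$. For large $q$ we have $er/J\le1/\log q$. Hence
$$\delta^{-2r}\le q^6\log q,\qquad(er/J)^r\le q^{-12},\qquad e^{-c_0(2k-2)R}\le q^{-12}.$$
There are at most $q^2$ pairs $(u,u')$. Applying Proposition 3.3 to each, we find that at most $O(e^{2kR}q^{-3}\log q)$ sequences $(g_j)\in\mathcal B_R^{2k}$ are compatible with $|Z|\ge\delta$.

By (3.7), a given sequence occurs with all the $x_j$ good with probability at most $(H^{O(1)}e^{-R})^{2k}$. Therefore
$$\mathbb P(|Z|\ge\delta)\ll H^{-1}+H^{O(k)}q^{-3}\log q.$$
For $\eta$ small in terms of $k$, this contradicts (3.9). Thus $|\mu|<3(\log q)^{-1/(8k)}$. Since $k\ll_\Lambda1/\varepsilon$, the theorem follows. $\square$

## 4. Horocycles and modular symbols

It remains to treat $\Phi^\flat$. This uses standard methods.

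**Lemma 4.1.** *Let $\Gamma$ be a congruence group containing $n(1)$. As $q\to\infty$, the points $a/q+iy$ with $a\in(\mathbb Z/q)^\times$ equidistribute on $\Gamma\backslash\mathfrak H$, uniformly for $q^{-2+\varepsilon}\le y\le q^{-\varepsilon}$.*

**Proof.** We have $\Gamma\supset\Gamma_1(N)$ for some $N$. Let $\Psi$ be a smooth compactly supported function on $\Gamma(N)\backslash\mathfrak H$, minus its mean. For $t\le1$, the Fourier coefficients of $x\mapsto\Psi(x+it)$ satisfy
$$b(j,t)\ll\min\big(t^{c_1},(|j|t)^{-2}\big) \tag{4.1}$$
for some $c_1>0$.

The second bound is integration by parts. For the first we follow [V]. Averaging over shifts of $x$ and applying Cauchy–Schwarz gives, for $L\ge1$,
$$|b(j,t)|^2\le\frac1{L^2}\int_0^L\!\!\int_0^L\Big|\frac1N\int_0^N\Psi(x+\xi t+it)\overline{\Psi(x+\xi't+it)}\,dx\Big|\,d\xi\,d\xi'.$$
Closed horocycles equidistribute with error $O(t^{c_2})$ times a Sobolev norm ([FF]). Matrix coefficients of smooth functions of mean zero decay polynomially along the horocycle flow. So the right side is $\ll L^{-c_3}+L^{O(1)}t^{c_2}$, and we take $L$ to be a small power of $1/t$.

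Let $1/q\le t\le q^{-\varepsilon}$. By (4.1), the sum of $\Psi(x+it)$ over a coset of a subgroup of order $q_1\le Nq$ in $\mathbb R/N\mathbb Z$ is
$$\ll q_1t^{c_1}+t^{c_1/2-1}\ll qt^{c_1/2}.$$
Möbius inversion gives, for each $d_0$,
$$\sum_{\substack{d\bmod Nq,\ (d,q)=1\\ d\equiv d_0\ (\mathrm{mod}\ N)}}\Psi(d/q+it)\ll\tau(q)\,q\,t^{c_1/2}=o(\varphi(q)). \tag{4.2}$$
This settles the case $y\ge1/q$.

If $y<1/q$, put $t=1/(q^2y)$. For $\gamma=\left(\begin{smallmatrix}a&b\\q&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ we have $a/q+iy=\gamma(-d/q+it)$. The coset $\Gamma\gamma$ depends only on $(q,d)\bmod N$. Now apply (4.2) to the finitely many functions $\Psi\circ\gamma$. $\square$

**Theorem 4.2.** *Let $\Lambda$ be a normal subgroup of a congruence group, with finite nilpotent quotient. Let $w\ge1$ be an integer with $n(w)\in\Lambda$, and let $\varepsilon>0$. For every bounded continuous $\Phi$ on $\Lambda\backslash\mathfrak H$,*
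$$\frac1{\varphi(q)}\sum_{a\in(\mathbb Z/q)^\times}\Phi\Big(w\Big(\frac aq+iy\Big)\Big)\longrightarrow\frac1{\operatorname{vol}(\Lambda\backslash\mathfrak H)}\int_{\Lambda\backslash\mathfrak H}\Phi$$
*as $q\to\infty$ through all integers, uniformly for $q^{-2+\varepsilon}\le y\le q^{-\varepsilon}$.*

**Proof.** Replace $\Phi(z)$ by $\Phi(wz)$, conjugate both groups by $\operatorname{diag}(w,1)$, and intersect them with $SL_2(\mathbb Z)$. This reduces us to $w=1$. The group $\Lambda$ is also normal, with nilpotent quotient, in the smallest congruence group containing it.

For smooth compactly supported $\Phi$, apply Theorem 3.4 to $\Phi-\Phi^\flat$ and Lemma 4.1 to $\Phi^\flat$. The limit is a probability measure, so the general case follows. $\square$

For $\alpha\in\mathbb R$ and $C\ge2$, let $x_C(\alpha)=b/c$ be the reduced fraction minimizing
$$(c\alpha-b)^2+c^2C^{-4},$$
with the least denominator in case of a tie. It is a convergent of $\alpha$, with $c\ll C$ and $|c\alpha-b|\ll1/C$. We have $x_q(a/q)=a/q$.

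**Corollary 4.3.** *Let $\Gamma$ be a congruence group containing $n(1)$, and let $\pi:\Gamma\to Q$ be a surjection onto a finite nilpotent group. Let $\langle\cdot\rangle:\mathbb P^1(\mathbb Q)\to Q$ satisfy $\langle\gamma x\rangle=\pi(\gamma)\langle x\rangle$. Then, for each $g\in Q$,*
$$\frac{\#\{a\in(\mathbb Z/q)^\times:\langle x_C(a/q)\rangle=g\}}{\varphi(q)}\longrightarrow\frac1{|Q|}$$
*as $q\to\infty$ through all integers, uniformly for $q^\varepsilon\le C\le q^{1-\varepsilon}$.*

**Proof.** The group $\Lambda=\ker\pi$ contains $n(1)$, because $n(1)$ fixes $\infty$. For $z$ in the interior of $\gamma\mathfrak F$, with $\gamma\in SL_2(\mathbb Z)$, put $x(z)=\gamma\infty$. Where this is defined, $x(\alpha+iC^{-2})=x_C(\alpha)$.

The level sets of $z\mapsto\langle x(z)\rangle$ in $\Lambda\backslash\mathfrak H$ have boundaries of measure zero. They are permuted transitively by $Q$, so they have equal measure. Apply Theorem 4.2. $\square$

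**Examples.**

1. Let $f$ be the newform of an elliptic curve of conductor $N$. Let $[x]$ be the real or imaginary part of $2\pi i\int_{i\infty}^xf(z)\,dz$, scaled to take integer values. The periods $[\gamma\infty]$, for $\gamma\in\Gamma_0(N)$, form a group $e\mathbb Z$ with $e\ge1$. For every $m$ coprime to $e$, the symbols $[x_C(a/q)]$ equidistribute modulo $m$.

2. Let $\ell$ be an odd prime. In $\mathbb F_\ell[\Gamma]$, take the ideal generated by the products $(\gamma_1-1)\cdots(\gamma_t-1)$ and by the elements $\gamma-1$ with $\gamma$ parabolic. These are the relations defining forms of order $t$. The image $Q_t$ of $\Gamma$ in the quotient ring is a finite $\ell$-group. Put $\langle\gamma\mathfrak a\rangle=\pi(\gamma)$, for fixed representatives $\mathfrak a$ of the cusps. This is the noncommutative symbol of order $t$ modulo $\ell$, and its values at $x_C(a/q)$ equidistribute in $Q_t$ for every $t$.

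3. The Fermat curves are abelian covers of $X(2)$, so Theorem 4.2 applies to all of them.

## References

[BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$*, Publ. Math. IHÉS 33 (1967).

[BR] J. Bernstein, A. Reznikov, *Analytic continuation of representations and estimates of automorphic forms*, Ann. of Math. 150 (1999).

[BSY] C. Burrin, U. Shapira, S. Yu, *Translates of rational points along expanding closed horocycles on the modular surface*, arXiv:2009.13608.

[CDT] F. Calegari, V. Dimitrov, Y. Tang, *The unbounded denominators conjecture*, J. Amer. Math. Soc. 38 (2025).

[CN] P. Constantinescu, A. Nordentoft, *Residual equidistribution of modular symbols and cohomology classes for quotients of hyperbolic $n$-space*, Trans. Amer. Math. Soc. 375 (2022).

[DaS] O. David, U. Shapira, *Equidistribution of divergent orbits and continued fraction expansion of rationals*, J. London Math. Soc. 98 (2018).

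[DS] N. Diamantis, D. Sim, *The classification of higher-order cusp forms*, arXiv:math/0610007.

[ELMV] M. Einsiedler, E. Lindenstrauss, P. Michel, A. Venkatesh, *The distribution of closed geodesics on the modular surface, and Duke's theorem*, arXiv:1109.0413.

[ELS] M. Einsiedler, M. Luethi, N. Shah, *Primitive rational points on expanding horocycles in products of the modular surface with the torus*, arXiv:1901.03078.

[EMV] J. Ellenberg, P. Michel, A. Venkatesh, *Linnik's ergodic method and the distribution of integer points on spheres*, in Automorphic Representations and $L$-functions, Tata Institute, 2013.

[FF] L. Flaminio, G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003).

[HY] W. He, X. Yan, *Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values*, arXiv:2612.21606.

[KL] T. Kim, J. Lee, *Fixed denominator central limit theorems*, arXiv:2612.32020.

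[LS] J. Lee, H.-S. Sun, *Dynamics of continued fractions and distribution of modular symbols*, J. Eur. Math. Soc. (2025).

[MR] B. Mazur, K. Rubin, *Arithmetic conjectures suggested by the statistical behavior of modular symbols*, Exp. Math. 32 (2023).

[MS] J. Marklof, A. Strömbergsson, *Equidistribution of Kronecker sequences along closed horocycles*, arXiv:math/0211189.

[PR] Y. Petridis, M. Risager, *Modular symbols have a normal distribution*, Geom. Funct. Anal. 14 (2004).

[S] A. Selberg, *On the estimation of Fourier coefficients of modular forms*, Proc. Sympos. Pure Math. 8 (1965).

[V] A. Venkatesh, *Sparse equidistribution problems, period bounds and subconvexity*, Ann. of Math. 172 (2010).
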